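\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eC}{\mathsf{C}}
\newcommand{\eD}{\mathsf{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\enCat}[1]{{#1}\text{-}\mathbf{Cat}}
\newcommand{\enMat}[1]{{#1}\text{-}\mathbb{M}\mathrm{at}}
\newcommand{\MMod}{\mathbb{M}\mathrm{od}}
\newcommand{\CAT}{\mathbf{CAT}}
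\newcommand{\sCAT}{\mathbf{sCAT}}
\newcommand{\SSET}{\mathbf{SSET}}
\newcommand{\SSCAT}{\mathbf{SSET}\text{-}\mathbf{CAT}}
\newcommand{\twoCAT}{2\text{-}\mathbf{CAT}}
\newcommand{\VDbl}{\mathbf{VDBL}}
\newcommand{\UVDbl}{\mathbf{UVDBL}}
\newcommand{\Setlc}{\mathbf{Set}_{\mathrm{lc}}}
\newcommand{\Enr}{\mathrm{Enr}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pto}{\nrightarrow}
\newcommand{\free}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ner}{Ner}
\DeclareMathOperator{\NNer}{NNer}
\DeclareMathOperator{\Spl}{Spl}

\title{Enrichment as a familial embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A morphism between bases of enrichment induces a 2-functor between 2-categories of enriched categories. Fujii and Lack proved that, when the bases are virtual double categories, this process is familial: it is a parametric right 2-adjoint which lifts to split fibrations over sets. We extend their theorem to arbitrary simplicial categories, with virtual double categories entering through a nerve. We then show that the lifted 2-functor is an equivalence on the hom-category between two nerves, provided that the first base has zero horizontal morphisms. In particular, if a monoidal category $\cV$ has an initial object preserved by tensoring, then a 2-functor $\enCat{\cV}\to\enCat{\cW}$ is a change of base exactly when it preserves sets of objects and fully faithful functors. We also show that the fibration is determined by its total 2-category, so that such a $\cV$ can be recovered from the 2-category $\enCat{\cV}$ alone.
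\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A lax monoidal functor $F\colon\cV\to\cW$ induces a change-of-base 2-functor $F_*\colon\enCat{\cV}\to\enCat{\cW}$ \cite{EK}. The same happens for enrichment over bicategories and over virtual double categories \cite{Leinster}, and one obtains a 2-functor
\begin{equation}\label{eqn:Enr}
\Enr\colon\VDbl\to\twoCAT,\qquad \A\mapsto\enCat{\A}.
\end{equation}
Its value at the terminal object is $\Setlc$, the 2-category of small sets with a unique 2-cell between any two parallel functions. Fujii and Lack \cite[Theorem~7.10]{FL} proved that \eqref{eqn:Enr} is \emph{familial} in the sense of Weber \cite{Weber}. This means that the induced 2-functor $\Enr_1\colon\VDbl\to\twoCAT/\Setlc$ has a left 2-adjoint, and that it lifts to a 2-functor
\begin{equation}\label{eqn:lift}
\VDbl\to\Spl(\Setlc)
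\end{equation}
with values in split fibrations over $\Setlc$.

The goal of this paper is to strengthen that theorem, by enlarging the class of bases and by determining what \eqref{eqn:lift} remembers about a base. Both depend on a \emph{nerve} $\Ner\A$. This is a simplicial object in $\CAT$, whose $n$-simplices are like $\A$-categories with objects $0,\dots,n$, except that there is a hom from $i$ to $j$ only when $i\le j$.

First, we define enrichment over any object of $\sCAT=[\Delta^\op,\CAT]$. The categories enriched over such a base form a simplicially enriched category, and we have 2-functors
\begin{equation}\label{eqn:decomposition}
\VDbl\xrightarrow{\ \Ner\ }\sCAT\xrightarrow{\ \Enr^\Delta\ }\SSCAT
\end{equation}
whose composite is \eqref{eqn:Enr}. We show that $\Enr^\Delta$ is familial (Theorem~\ref{thm:familial}). Since $\Ner$ is a right 2-adjoint, the theorem of Fujii and Lack follows. The new bases include lax monoidal categories.

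Our main result concerns morphisms. Say that $\A$ \emph{has zeros} if any two of its objects are joined by a horizontal morphism which is initial and absorbing (Definition~\ref{def:zero}). This holds for every biclosed monoidal category with an initial object, for every quantaloid, and for spans of sets. We prove in Theorem~\ref{thm:main} that if $\A$ has zeros, then for every virtual double category $\B$ the familial structure gives an equivalence of categories
\begin{equation}\label{eqn:main}
\sCAT(\Ner\A,\Ner\B)\ \simeq\ \Spl(\Setlc)(\enCat{\A},\enCat{\B}).
\end{equation}
Thus the split fibration $\enCat{\A}\to\Setlc$ carries exactly the same information as the nerve of $\A$.

The difficulty in \eqref{eqn:main} is the following. If $\Phi$ is a morphism of split fibrations, then $(\Phi\eC)(x,y)$ depends only on the full subcategory of $\eC$ on $x$ and $y$, but it might still depend on the reverse hom $\eC(y,x)$. For ordinary functors this does happen, as $\eC\mapsto\eC^\op$ shows. We rule it out for 2-functors, by connecting $\eC$ through two adjunctions to a category in which the reverse hom is zero (Proposition~\ref{prop:key}).

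When $\A$ is a pseudo double category with zeros, \eqref{eqn:main} leads to a characterization of change of base (Theorem~\ref{thm:change}). In particular, the restriction of \eqref{eqn:lift} to monoidal categories or bicategories with zeros is an equivalence on hom-categories. For such bases, a 2-functor is a change of base if and only if it preserves sets of objects and fully faithful functors. We obtain a similar characterization of the 2-functors induced by the two-sided enrichments of \cite{KLSS}.

Finally, for every virtual double category $\A$, the fibration $\enCat{\A}\to\Setlc$ turns out to be determined by the 2-category $\enCat{\A}$ (Theorem~\ref{thm:intrinsic}). It follows that, for monoidal categories with zeros, every 2-equivalence $\enCat{\cV}\simeq\enCat{\cW}$ comes from an essentially unique monoidal equivalence $\cV\simeq\cW$. Remarks~\ref{rmk:zeros-needed} and~\ref{rmk:rep-needed} show that the hypotheses on the base cannot be omitted. We do not attempt to characterize the split fibrations which arise from enrichment.

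The proof in \cite{FL} rests on the exponentiability of discrete opfibrations. Exponentiability for virtual double categories has since been studied in \cite{Arkor,CT,BLR}; our argument does not use it. The closest reconstruction results that we know concern profunctors. Street recovered enriched profunctors from the 2-category of enriched categories by means of their collages \cite{Street-fib}, and the two-object categories used below are such collages. The bicategories and double categories of enriched profunctors are characterized in \cite{Street-Cauchy,CKW,GS,Kawase}. There the profunctors are part of the given structure, whereas a 2-functor on the right of \eqref{eqn:main} is not assumed to act on profunctors or to preserve collages.

The description of enriched categories as maps out of chaotic objects goes back to B\'enabou \cite{Benabou}, and is also the starting point of \cite{Leinster,GH}. Our nerve is a non-normalized, category-valued version of the Street--Duskin nerve \cite{Duskin}. It differs from the nerve of a generalized multicategory studied in \cite{FL-nerves}.

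\subsection*{Convention on size}
As in \cite{FL}, \emph{small} and \emph{large} refer to Grothendieck universes $\mathcal U_1\in\mathcal U_2$. Bases of enrichment may be large, while preorders and the sets of objects of enriched categories are small.

\subsection*{Outline of the paper}
Section~\ref{sec:nerve} fixes notation and introduces the nerve, and Section~\ref{sec:simplicial} shows that enrichment over simplicial categories is familial. In Section~\ref{sec:zeros} we prove \eqref{eqn:main}. We apply it to change of base in Section~\ref{sec:change}, and to the recovery of the base in Section~\ref{sec:recover}.

\section{Virtual double categories and their nerves}\label{sec:nerve}

We follow the terminology of \cite[Section~2]{FL}. A multicell of a virtual double category has a \emph{top}, which is a path of $n\ge0$ horizontal morphisms, a \emph{bottom}, which is a single horizontal morphism, and two vertical \emph{sides}. It is a \emph{cell} if $n=1$, and is \emph{globular} if its sides are identities. Composites are written $\theta\circ(\varphi_1,\dots,\varphi_n)$; when $n=0$ this is read as $\theta\circ u$, with $u$ a vertical morphism. Invertibility of cells refers to this composition. Bicategories, and in particular monoidal categories, are regarded as virtual double categories whose vertical morphisms are all identities. Between these, the 1-cells and 2-cells of $\VDbl$ are the lax functors and icons.

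\subsection{Categories indexed by a preorder}

\begin{definition}
For a preorder $P$, let $\HH P$ be the virtual double category with set of objects $P$, with only identity vertical morphisms, with one horizontal morphism $p\pto q$ for each $p\le q$, and with one multicell for each possible boundary. We put $\A[P]=\VDbl(\HH P,\A)$, and write $\A[n]$ when $P$ is the ordinal $[n]=\{0<\dots<n\}$.
\end{definition}

Thus an object $T$ of $\A[P]$ consists of
\begin{itemize}
\item an object $|p|$ of $\A$ for each $p\in P$, called its \emph{extent};
\item a horizontal morphism $T(p,q)\colon|p|\pto|q|$ for each $p\le q$;
\item a globular multicell $\mu_{p_0,\dots,p_n}\colon\bigl(T(p_0,p_1),\dots,T(p_{n-1},p_n)\bigr)\to T(p_0,p_n)$ for each chain $p_0\le\dots\le p_n$ with $n\ge0$.
\end{itemize}
The axioms say that each $\mu_{p,q}$ is an identity, and that a composite $\mu\circ(\mu,\dots,\mu)$ is the $\mu$ of the concatenated chain. We write $\eta_p$ for the nullary multicell $\mu_p$. A morphism $f\colon T\to U$ consists of vertical morphisms $f_p$ and cells $f_{p,q}\colon T(p,q)\to U(p,q)$ with sides $f_p$ and $f_q$, such that
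\begin{equation}\label{eqn:morphism}
f_{p_0,p_n}\circ\mu^T_{p_0,\dots,p_n}=\mu^U_{p_0,\dots,p_n}\circ(f_{p_0,p_1},\dots,f_{p_{n-1},p_n}).
\end{equation}
It is enough to require this for $n=0$ and $n=2$. A morphism whose components are all identities is itself an identity, and the structure of $U$ can be transported uniquely along any family of invertible $f_p$ and $f_{p,q}$.

A monotone map $v\colon Q\to P$ induces $v^*\colon\A[P]\to\A[Q]$. In particular we have $p^*T\in\A[0]$ for $p\in P$, and $T_{pq}:=(p,q)^*T\in\A[1]$ for $p\le q$. We shall need the following form of restriction of scalars.

\begin{proposition}\label{prop:scalars}
Let $T\in\A[P]$, let $p\in P$ be isomorphic to no other element, and let $h\colon M\to p^*T$ be a morphism of $\A[0]$ with identity vertical component. There is a unique morphism $u\colon U\to T$ in $\A[P]$ such that $p^*u=h$ and all other components of $u$ are identities.
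\end{proposition}
\begin{proof}
The extents and homs of $U$ are prescribed. A chain from $p$ to $p$ is constant, and its multicell must be that of $M$. For any other chain $u_{p_0,p_n}$ is an identity, so that \eqref{eqn:morphism} for $u$ defines $\mu^U$. Then \eqref{eqn:morphism} holds for all chains. The axioms for chains constant at $p$ hold because they hold in $M$. The remaining ones follow from \eqref{eqn:morphism} and the axioms for $T$, again because $u_{p_0,p_n}$ is an identity.
\end{proof}

\subsection{The 2-category of enriched categories}

We regard a set $X$ as a chaotic preorder, in which $x\le y$ always holds. An \emph{$\A$-category} with set of objects $X$ is an object $\eC$ of $\A[X]$. An \emph{$\A$-functor} $f\colon\eC\to\eD$ is a function $v\colon\ob\,\eC\to\ob\,\eD$ together with a morphism $\eC\to v^*\eD$, and we also write $fx$ for $vx$. Taking this morphism to be the identity gives the \emph{chosen lift}
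\[
\bar v\colon v^*\eD\to\eD .
\]
In particular, an object $x$ of $\eC$ gives $\bar x\colon x^*\eC\to\eC$. The chosen lifts make the category of $\A$-categories a split fibration over $\mathbf{Set}$. An $\A$-functor $f$ is cartesian precisely when all $f_x$ and $f_{x,y}$ are invertible; over a bicategory this says that $f$ is fully faithful.

An \emph{$\A$-natural transformation} $\alpha\colon f\to g$ consists of nullary multicells $\alpha_x$, with sides $f_x,g_x$ and bottom $\eD(fx,gx)$, such that
\begin{equation}\label{eqn:natural}
\mu\circ(\alpha_x,g_{x,y})=\mu\circ(f_{x,y},\alpha_y).
\end{equation}
Identities, vertical composites, and whiskerings in $\enCat{\A}$ are given by
\[
(1_f)_x=\eta_{fx}\circ f_x,\qquad(\beta\cdot\alpha)_x=\mu\circ(\alpha_x,\beta_x),\qquad(h\alpha)_x=h_{fx,gx}\circ\alpha_x,\qquad(\alpha k)_w=\alpha_{kw}\circ k_w .
\]

\begin{proposition}\label{prop:cylinder}
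Let $\eC\in\A[X]$ and $\eD\in\A[Y]$, let $Q$ be a preorder, and let $\pi\colon X\times Q\to X$ be the projection. Functors $Q\to\enCat{\A}(\eC,\eD)$ are in bijection with pairs consisting of a function $v\colon X\times Q\to Y$ and a morphism $f\colon\pi^*\eC\to v^*\eD$ in $\A[X\times Q]$. The bijection is natural in $Q$, and takes horizontal composition to the operation
\begin{equation}\label{eqn:composition}
(w,g)\circ(v,f)=\bigl(w\tilde v,\ \tilde v^*g\circ f\bigr),\qquad\text{where }\tilde v(x,i)=(v(x,i),i).
\end{equation}
\end{proposition}
\begin{proof}
Write $v_i=v(-,i)$, and write $f^{ij}_{x,y}\colon\eC(x,y)\to\eD(v_ix,v_jy)$ for the component of $f$ at $(x,i)\le(y,j)$. Condition \eqref{eqn:morphism} says that each $f^{ii}$ is an $\A$-functor $f^i$, and that
\begin{equation}\label{eqn:ijk}
f^{ik}_{x,z}\circ\mu=\mu\circ(f^{ij}_{x,y},f^{jk}_{y,z})\qquad(i\le j\le k).
\end{equation}
Put $\alpha^{ij}_x=f^{ij}_{x,x}\circ\eta_x$. Composing \eqref{eqn:ijk} with units gives
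\begin{equation}\label{eqn:fij}
f^{ij}_{x,y}=\mu\circ(\alpha^{ij}_x,f^j_{x,y})=\mu\circ(f^i_{x,y},\alpha^{ij}_y)
\end{equation}
and $\alpha^{ik}=\alpha^{jk}\cdot\alpha^{ij}$, while $\alpha^{ii}$ is an identity. So the $\alpha^{ij}\colon f^i\to f^j$ form a functor on $Q$, and this functor determines $f$. Conversely, given such a functor, define $f^{ij}$ by \eqref{eqn:fij}. Then $f^{ij}_{x,x}\circ\eta_x=\alpha^{ij}_x$, and both sides of \eqref{eqn:ijk} equal $\mu\circ(\alpha^{ij}_x,f^j_{x,y},f^j_{y,z},\alpha^{jk}_z)$.

Naturality in $Q$ is clear. If $g$ corresponds to the transformations $\beta^{ij}$, then \eqref{eqn:composition} corresponds to the transformations with components
\[
g^{ij}_{v_ix,v_jx}\circ\alpha^{ij}_x=\mu\circ\bigl((\beta^{ij}f^i)_x,(g^j\alpha^{ij})_x\bigr),
\]
and these are the horizontal composites.
\end{proof}

\subsection{The nerve}

By a \emph{simplicial category} we mean a functor $S\colon\Delta^\op\to\CAT$. With natural transformations and modifications, these form a 2-category $\sCAT$. For a preorder $P$ we put $S[P]=\sCAT(NP,S)$, where $NP$ is the ordinary nerve, viewed as a levelwise discrete simplicial category. An object $T$ of $S[P]$ therefore assigns an object $T(a)\in S_n$ to each chain $a\colon[n]\to P$, in such a way that $T(a\varphi)=\varphi^*T(a)$ for all $\varphi\colon[m]\to[n]$. Morphisms are described in the same way.

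\begin{definition}
The \emph{nerve} of a virtual double category $\A$ is the simplicial category with $(\Ner\A)_n=\A[n]$.
\end{definition}

\begin{proposition}\label{prop:nerve}
\leavevmode
\begin{enumerate}
\item The functor $\A[P]\to(\Ner\A)[P]$ sending $T$ to $(a^*T)_a$ is an isomorphism, natural in $P$ and $2$-natural in $\A$.
\item The $2$-functor $\Ner\colon\VDbl\to\sCAT$ has a left $2$-adjoint.
\end{enumerate}
\end{proposition}
\begin{proof}
Each datum and each axiom, for an object or a morphism of $\A[P]$, involves a single chain of $P$. So a compatible family $(T(a))_a$ comes from a unique $T$, whose multicell at a chain $a\colon[n]\to P$ is the multicell $\mu_{0,\dots,n}$ of $T(a)$, and likewise for morphisms. This proves (1).

For (2), the underlying categories of $\VDbl$ and $\sCAT$ are categories of models of finite limit theories, and so are locally finitely presentable relative to $\mathcal U_2$. The functor $\Ner$ preserves limits, being defined by representables. It preserves filtered colimits, since an object or morphism of $\A[n]$ is given by finitely many data of arity at most two, subject to finitely many equations. Hence it has an ordinary left adjoint. Moreover $\VDbl$ has powers by the arrow category $\mathbf 2$: the objects and horizontal morphisms of $\A^{\mathbf 2}$ are the vertical morphisms and cells of $\A$, and its vertical morphisms and multicells are commuting pairs. Since $\Ner$ preserves these powers, the adjunction is a 2-adjunction.
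\end{proof}

By (1), a morphism $G\colon\Ner\A\to\Ner\B$ amounts to a family of functors $G\colon\A[P]\to\B[P]$, indexed by all preorders and commuting with every $v^*$. The same applies to 2-cells. We use this without further comment.

\section{Enrichment over a simplicial category}\label{sec:simplicial}

In this section we construct the second factor of \eqref{eqn:decomposition} and show that it is familial. Let $\SSCAT$ be the 2-category of large categories enriched in large simplicial sets, with enriched functors and enriched natural transformations. By taking nerves of hom-categories, we regard $\twoCAT$ as a full sub-2-category of $\SSCAT$.

\begin{definition}
For $S\in\sCAT$, the $\SSET$-category $\Enr^\Delta(S)$ is defined as follows.
\begin{itemize}
\item An object is a small set $X$ together with an object $\eC\in S[X]$.
\item An $n$-simplex from $(X,\eC)$ to $(Y,\eD)$ is a function $v\colon X\times[n]\to Y$ together with a morphism $f\colon\pi^*\eC\to v^*\eD$ in $S[X\times[n]]$.
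\item A map $\varphi\colon[m]\to[n]$ acts by restriction along $1\times\varphi$, and composition is given by \eqref{eqn:composition}.
\end{itemize}
\end{definition}

A morphism $G\colon S\to S'$ induces an $\SSET$-functor $G_*$ by composition, and similarly for 2-cells. This gives a 2-functor $\Enr^\Delta\colon\sCAT\to\SSCAT$. Propositions~\ref{prop:cylinder} and~\ref{prop:nerve} give a 2-natural isomorphism
\begin{equation}\label{eqn:agree}
\Enr^\Delta(\Ner\A)\cong\enCat{\A}.
\end{equation}
In particular $\Enr^\Delta(1)=\Setlc$, and the map $\Enr^\Delta(S)\to\Setlc$ induced by $S\to1$ is $\ob$, which sends $(X,\eC)$ to $X$.

We recall the relevant definitions from \cite{Weber} and \cite[Section~4]{FL}. A morphism $E\to B$ of a 2-category $\mathscr L$ is a \emph{split fibration} when the functors $\mathscr L(K,E)\to\mathscr L(K,B)$ are equipped with splittings which are preserved by precomposition. The 2-category $\Spl(B)$ consists of these, the morphisms over $B$ preserving the splittings, and all 2-cells over $B$. A 2-functor $R$ into $\mathscr L$, whose domain has a terminal object $1$, is \emph{familial} if the induced 2-functor $R_1$ into $\mathscr L/R1$ has a left 2-adjoint and lifts to $\Spl(R1)$.

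Given an $\SSET$-functor $F\colon\K\to\Setlc$, we define a simplicial category $\LL F$ by adapting the construction of \cite[Section~3]{FL}.
\begin{itemize}
\item An object of $(\LL F)_n$ is a pair $(K,x)$ with $K\in\K$ and $x=(x_0,\dots,x_n)\in(FK)^{n+1}$.
\item A morphism $(K,x)\to(L,y)$ is an $n$-simplex $\sigma$ of $\K(K,L)$ such that $(F\sigma)(x_i,i)=y_i$ for all $i$. Since $y$ is determined, we denote this morphism by $(\sigma,x)$.
\item Composition is that of $\K$, and $\varphi^*(\sigma,x)=(\varphi^*\sigma,x\varphi)$.
\end{itemize}

\begin{theorem}\label{thm:familial}
The $2$-functor $\Enr^\Delta\colon\sCAT\to\SSCAT$ is familial, and the left $2$-adjoint of $\Enr^\Delta_1$ is $\LL$.
\end{theorem}
\begin{proof}
Let $G\colon\LL F\to S$. A chain $[m]\to FK\times[n]$ is a pair $(x,\varphi)$ with $x\in(FK)^{m+1}$ and $\varphi\colon[m]\to[n]$ monotone. Define $\Phi\colon\K\to\Enr^\Delta(S)$ over $\Setlc$ by
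\[
(\Phi K)(x)=G(K,x),\qquad(\Phi\sigma)(x,\varphi)=G(\varphi^*\sigma,x).
\]
These families are compatible with simplicial operators because $G$ is, and $\Phi$ is simplicial on homs by its form. By \eqref{eqn:composition}, it preserves identities and composition because each $G_m$ does.

Conversely, given $\Phi$ over $\Setlc$, put $G(K,x)=(\Phi K)(x)$ and $G(\sigma,x)=(\Phi\sigma)(x,\id)$. Each $G_n$ is a functor by \eqref{eqn:composition}. Since $\Phi$ is simplicial on homs, we have $(\Phi\sigma)(x,\varphi)=\Phi(\varphi^*\sigma)(x,\id)$. This gives
\[
\varphi^*G(\sigma,x)=(\Phi\sigma)(x\varphi,\varphi)=G(\varphi^*\sigma,x\varphi),
\]
and shows that the two constructions are mutually inverse. On either side, a 2-cell is a family of morphisms $G(K,x)\to G'(K,x)$ which is compatible with simplicial operators and natural with respect to all $(\sigma,x)$. We thus have an isomorphism
\[
\sCAT(\LL F,S)\cong(\SSCAT/\Setlc)\bigl(F,\Enr^\Delta_1(S)\bigr),
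\]
2-natural in $S$.

It remains to give the splitting. For $u\colon Y'\to Y$ and $\eD\in S[Y]$, let $\bar u=(u,\id)\colon u^*\eD\to\eD$. Since $v^*u^*\eD=(uv)^*\eD$, composition with $\bar u$ is a bijection from the $n$-simplices $\eC\to u^*\eD$ over a given $v$ to the $n$-simplices $\eC\to\eD$ over $uv$.

Now let $\Psi\colon\K\to\Enr^\Delta(S)$ and $\beta\colon F\to\ob\,\Psi$. By this bijection, $K\mapsto\beta_K^*\Psi K$ extends uniquely to an $\SSET$-functor over $F$ for which the $\bar\beta_K$ are $\SSET$-natural. The resulting 2-cell $\bar\beta$ is cartesian: factorizations through it exist uniquely componentwise, and are $\SSET$-natural by the same bijection. These lifts include the identities and are closed under composition. They are preserved by precomposition and by each $G_*$.
\end{proof}

\begin{corollary}[{\cite[Theorem~7.10]{FL}}]
The $2$-functor $\Enr\colon\VDbl\to\twoCAT$ is familial.
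\end{corollary}
\begin{proof}
Use \eqref{eqn:agree} and the fact that $\twoCAT$ is a full sub-2-category of $\SSCAT$. The splittings restrict, and the left 2-adjoint is $\LL$ followed by the left 2-adjoint of $\Ner$.
\end{proof}

\begin{example}
Let $(\cV,E)$ be a lax monoidal category, or multitensor \cite{BW}. It has functors $E_k\colon\cV^k\to\cV$, a unit $1\to E_1$, and substitution maps $E_k(E_{n_1},\dots,E_{n_k})\to E_{n_1+\dots+n_k}$. An $E$-category has a composition map $E_k\bigl(\eC(x_0,x_1),\dots,\eC(x_{k-1},x_k)\bigr)\to\eC(x_0,x_k)$ for each sequence of objects. Imposing the same data and axioms only on the chains of $[n]$ gives a category $S_n$. As in Proposition~\ref{prop:nerve}(1), the underlying category of $\Enr^\Delta(S)$ is that of $E$-categories.
\end{example}

\begin{remark}
Theorem~\ref{thm:familial} covers split fibrations which do not come from any virtual double category. For example, let $S_n$ be the set of subsets of $\Delta([3],[n])$, with simplicial operators acting by inverse image. Then $S[X]$ is the set of quaternary relations on $X$. Unlike $\A$-categories, these are not determined by their restrictions to subsets with at most three elements.
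\end{remark}

\section{Zero morphisms and morphisms of split fibrations}\label{sec:zeros}

In this section we prove the equivalence \eqref{eqn:main}.

\subsection{Extension by zero}

\begin{definition}\label{def:zero}
A horizontal morphism of $\A$ is a \emph{zero} if every boundary whose top contains it is the boundary of exactly one multicell. We say that $\A$ \emph{has zeros} if there is a zero $A\pto B$ for all objects $A$ and $B$, in which case we choose one for each pair.
\end{definition}

A bicategory has zeros precisely when its hom-categories have initial objects which are preserved by composition on each side.

For the rest of this section, apart from the closing remarks, $\A$ has zeros and $\B$ is arbitrary. If $\eC$ is an enriched category whose set of objects underlies a preorder $P$, we write $\eC|_P$ for its restriction to $P$.

\begin{proposition}\label{prop:Z}
For each $T\in\A[P]$ there is a unique $\A$-category $ZT$ such that $(ZT)|_P=T$ and $(ZT)(p,q)$ is the chosen zero whenever $p\not\le q$. For any function $v\colon P\to\ob\,\eD$, restriction is a bijection from the $\A$-functors $ZT\to\eD$ over $v$ to the morphisms $T\to v^*\eD$ of $\A[P]$.
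\end{proposition}
\begin{proof}
If a sequence $p_0,\dots,p_n$ is a chain, then the data and axioms attached to it are those in $\A[P]$. Otherwise one of the $(ZT)(p_{i-1},p_i)$ is a zero, so the data are uniquely determined and the axioms hold automatically.
\end{proof}

Thus $Z$ is a functor, and $Z\eC=\eC$ when $P$ is chaotic. For monotone $v\colon Q\to P$, the identity of $v^*T$ induces an $\A$-functor
\[
e_v\colon Z(v^*T)\to ZT.
\]
It is natural in $T$ and satisfies $e_ve_w=e_{vw}$. If $v$ also reflects the order, then $e_v$ is the chosen lift $\bar v$. We write $e_{pq}\colon Z(T_{pq})\to ZT$ for the case $v=(p,q)\colon[1]\to P$.

\subsection{Local 2-functors}

\begin{definition}
A 2-functor $\Phi\colon\enCat{\A}\to\enCat{\B}$ is \emph{local} if $\ob\,\Phi=\ob$ and, for each chosen lift $\bar v$, the cells $(\Phi\bar v)_{x,y}$ are globular and invertible.
\end{definition}

Every morphism of $\Spl(\Setlc)$ between these 2-categories is local, since it sends chosen lifts to chosen lifts. To study local 2-functors, we use the following version of the hom-isomorphism of an adjunction.

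\begin{proposition}\label{prop:adjunction}
Let $i\colon\eC\to\eD$ and $r\colon\eD\to\eC$ be $\B$-functors such that $ri=1$ and the vertical components of $i$ are identities. Let $a\in\eD$ be such that $r_a$ is invertible, and let $b\in\eC$.
\begin{enumerate}
\item If there is $\rho\colon1\to ir$ such that $r\rho$ and $\rho i$ are identities, then $r_{a,ib}$ is invertible.
\item If there is $\lambda\colon ir\to1$ such that $r\lambda$ and $\lambda i$ are identities, then $r_{ib,a}$ is invertible.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), consider the cell $\psi=\mu_{a,ira,ib}\circ(\rho_a\circ r_a^{-1},\,i_{ra,b})\colon\eC(ra,b)\to\eD(a,ib)$. By \eqref{eqn:natural} and $\rho_{ib}=\eta_{ib}$, we have
\[
\psi\circ r_{a,ib}=\mu\circ\bigl(\rho_a,(ir)_{a,ib}\bigr)=\mu\circ(\id,\rho_{ib})=\id.
\]
By \eqref{eqn:morphism} and $(r\rho)_a=\eta_{ra}\circ r_a$, we have
\[
r_{a,ib}\circ\psi=\mu\circ\bigl((r\rho)_a\circ r_a^{-1},(ri)_{ra,b}\bigr)=\mu\circ(\eta_{ra},\id)=\id.
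\]
Statement (2) follows by reversing the horizontal morphisms of $\B$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:key}
Let $\Phi\colon\enCat{\A}\to\enCat{\B}$ be local, let $f\colon\eC\to\eD$ be an $\A$-functor, and let $x,y\in\eC$.
\begin{enumerate}
\item If $f_{x,x}$ is an identity cell, then $(\Phi f)_x$ is an identity.
\item If $f_{x,y}$ is an identity cell, and $(\Phi f)_x$ and $(\Phi f)_y$ are invertible, then $(\Phi f)_{x,y}$ is invertible.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1) we have $x^*\eC=(fx)^*\eD$ and $f\bar x=\overline{fx}$. The claim follows on applying $\Phi$.

For (2), suppose first that $\eC=ZT$ with $T\in\A[1]$, and that $(x,y)=(0,1)$. Let $Y=\ob\,\eD$. Form the preorder $P'$ by adjoining to the chaotic preorder $Y$ a strictly greatest element $\top$, and form $P$ by adjoining to $P'$ a strictly least element $\bot$. The inclusions $Y\to P'\to P$ have monotone retractions $r'\colon P'\to Y$ and $r\colon P\to P'$, given by $r'\top=f1$ and $r\bot=f0$.

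Applying Proposition~\ref{prop:scalars} at $\top$ to $f_{1,1}$ gives a morphism $U'\to r'^*\eD$ in $\A[P']$. Applying it at $\bot$ to $f_{0,0}$ then gives a morphism $U\to r^*U'$ in $\A[P]$. With rows indexed by sources, and with $d,d'\in Y$, the homs of $ZU$ are
\[
\begin{array}{c|ccc}
 &\bot&d'&\top\\\hline
\bot&T(0,0)&\eD(f0,d')&\eD(f0,f1)\\
d&0&\eD(d,d')&\eD(d,f1)\\
\top&0&0&T(1,1).
\end{array}
\]
The restriction of $U$ to $P'$ is $U'$, and that of $U'$ to $Y$ is $\eD$. Also $U_{\bot\top}=T$, because $f_{0,1}$ is an identity and $f$ satisfies \eqref{eqn:morphism}. We therefore have chosen lifts
\[
i\colon ZU'\to ZU,\qquad i'\colon\eD\to ZU',\qquad j\colon ZT\to ZU.
\]
By Proposition~\ref{prop:Z}, the two morphisms constructed above induce $\A$-functors $r\colon ZU\to ZU'$ and $r'\colon ZU'\to\eD$, with
\[
ri=1,\qquad r'i'=1,\qquad r'rj=f.
\]

Define $\rho\colon1\to ir$ by taking $\rho_\bot=\eta^{\eD}_{f0}$, with bottom $U(\bot,f0)=\eD(f0,f0)$, and $\rho_p=\eta_p$ for $p\ne\bot$. We check \eqref{eqn:natural} at a pair $(p,q)$. It is automatic if $p\not\le q$. Both sides equal $f_{0,0}$ if $p=q=\bot$, and both are identities in the remaining cases. Clearly $r\rho$ and $\rho i$ are identities. Dually, taking $\lambda_\top=\eta^{\eD}_{f1}$ and $\lambda_d=\eta_d$ defines $\lambda\colon i'r'\to1$, with $r'\lambda$ and $\lambda i'$ identities.

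The 2-functor $\Phi$ preserves all these equations. By locality, the vertical components of $\Phi i$, $\Phi i'$, and $\Phi j$ are identities. Hence so are $(\Phi r)_p$ for $p\ne\bot$ and $(\Phi r')_d$ for $d\in Y$. It follows that $(\Phi r)_\bot=(\Phi f)_0$ and $(\Phi r')_\top=(\Phi f)_1$, and these are invertible by hypothesis. In the factorization
\[
(\Phi f)_{0,1}=(\Phi r')_{f0,\top}\circ(\Phi r)_{\bot,\top}\circ(\Phi j)_{0,1},
\]
the first two factors are invertible by Proposition~\ref{prop:adjunction}, and the last by locality. This proves the special case.

In general, consider $e_{xy}\colon Z(\eC_{xy})\to\eC$. By (1), the vertical components of $\Phi e_{xy}$ are identities, so the special case applies to both $e_{xy}$ and $fe_{xy}$. Hence $(\Phi f)_{x,y}=\Phi(fe_{xy})_{0,1}\circ(\Phi e_{xy})_{0,1}^{-1}$ is invertible.
\end{proof}

\subsection{The equivalence of hom-categories}

\begin{theorem}\label{thm:main}
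Let $\A$ be a virtual double category with zeros, and let $\B$ be any virtual double category. The functor
\[
(-)_*\colon\sCAT(\Ner\A,\Ner\B)\to\twoCAT(\enCat{\A},\enCat{\B})
\]
is fully faithful, and every local $2$-functor is isomorphic to some $G_*$. It restricts to an equivalence
\[
\sCAT(\Ner\A,\Ner\B)\simeq\Spl(\Setlc)(\enCat{\A},\enCat{\B}).
\]
\end{theorem}
\begin{proof}
A 2-natural transformation between 2-functors $\enCat{\A}\to\enCat{\B}$ over $\Setlc$ has identity-on-objects components, by naturality at the $\A$-functors $\bar x$. So it is a 2-cell over $\Setlc$, and the last assertion follows from the first two.

\smallskip
\noindent\textbf{Step 1: full faithfulness.}
Let $\theta\colon G_*\to G'_*$ be 2-natural. For $T\in\A[P]$ we have $(G_*ZT)|_P=GT$, and similarly for $G'$. Any 2-cell $m\colon G\to G'$ with $m_*=\theta$ must therefore satisfy $m_T=\theta_{ZT}|_P$. Take this as a definition; it is natural in $T$. For monotone $v\colon Q\to P$, the restrictions to $Q$ of $G_*e_v$ and $G'_*e_v$ have identity components. So naturality of $\theta$ at $e_v$ gives $m_{v^*T}=v^*m_T$. Thus $m$ is a 2-cell of $\sCAT$, and $m_*=\theta$ because $Z\eC=\eC$.

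\smallskip
\noindent\textbf{Step 2: the morphism of nerves associated to a local $\Phi$.}
For $T\in\A[P]$ and $p\le q$, put
\[
(GT)(p,q)=\bigl(\Phi Z(T_{pq})\bigr)(0,1),\qquad\kappa^T_{p,q}=(\Phi e_{pq})_{0,1}\colon(GT)(p,q)\to(\Phi ZT)(p,q).
\]
By Proposition~\ref{prop:key}, each $\kappa^T_{p,q}$ is globular and invertible. Transport of structure gives an object $GT\in\B[P]$ and an isomorphism $\kappa^T\colon GT\to(\Phi ZT)|_P$. There is a unique way to make $G$ a functor $\A[P]\to\B[P]$ so that $\kappa$ is natural.

Let $v\colon Q\to P$ be monotone, and let $p\le q$ in $Q$. We have $(v^*T)_{pq}=T_{vp,vq}$ and $e_ve_{pq}=e_{vp,vq}$. Hence $G(v^*T)$ and $v^*GT$ have the same homs, and
\begin{equation}\label{eqn:kappa}
(\Phi e_v)_{p,q}\circ\kappa^{v^*T}_{p,q}=\kappa^T_{vp,vq}.
\end{equation}
So the morphism
\[
(v^*\kappa^T)^{-1}\circ(\Phi e_v)|_Q\circ\kappa^{v^*T}\colon G(v^*T)\to v^*GT
\]
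has identity components, and is therefore an identity. As it is natural in $T$, we have $Gv^*=v^*G$. Thus $G$ is a morphism $\Ner\A\to\Ner\B$.

\smallskip
\noindent\textbf{Step 3: the isomorphism $G_*\cong\Phi$.}
For chaotic $P$, Step~2 gives isomorphisms $\kappa^{\eC}\colon G_*\eC\to\Phi\eC$. They are natural with respect to identity-on-objects $\A$-functors by construction, and with respect to chosen lifts by \eqref{eqn:kappa}. Hence they are natural with respect to all $\A$-functors.

It remains to consider a 2-cell $\alpha\colon f\to g\colon\eC\to\eD$. Let $X=\ob\,\eC$, and let $\hat\alpha\colon\pi^*\eC\to v^*\eD$ be the morphism of $\A[X\times[1]]$ corresponding to $\alpha$ under Proposition~\ref{prop:cylinder}. Put $h=e_v\circ Z\hat\alpha\colon Z(\pi^*\eC)\to\eD$. The units $\eta^\eC_x$ form a 2-cell $\tau$ between the two chosen lifts $\eC\to Z(\pi^*\eC)$ at the ends of $[1]$, and
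\[
e_\pi\tau=1,\qquad h\tau=\alpha.
\]
Fix $x\in X$, and write $w$ for the pair $\bigl((x,0),(x,1)\bigr)$. By \eqref{eqn:kappa} and the naturality of $\kappa$,
\begin{equation}\label{eqn:two}
(\Phi e_\pi)_w\circ\kappa^{\pi^*\eC}_w=\kappa^{\eC}_{x,x},\qquad
(\Phi h)_w\circ\kappa^{\pi^*\eC}_w=\kappa^{\eD}_{fx,gx}\circ(G\hat\alpha)_w .
\end{equation}
Applying $\Phi$ to $e_\pi\tau=1$ gives $(\Phi e_\pi)_w\circ(\Phi\tau)_x=\eta^{\Phi\eC}_x=\kappa^{\eC}_{x,x}\circ\eta^{G\eC}_x$. The first equation of \eqref{eqn:two} shows that $(\Phi e_\pi)_w$ is invertible, and then that $(\Phi\tau)_x=\kappa^{\pi^*\eC}_w\circ\eta^{G\eC}_x$. Using the second equation, we obtain
\[
(\Phi\alpha)_x=(\Phi h)_w\circ(\Phi\tau)_x=\kappa^{\eD}_{fx,gx}\circ(G\hat\alpha)_w\circ\eta^{G\eC}_x=\kappa^{\eD}_{fx,gx}\circ(G_*\alpha)_x .
\]
Since the vertical components of $\kappa^{\eC}$ are identities, this says that $(\Phi\alpha)\kappa^{\eC}=\kappa^{\eD}(G_*\alpha)$. So $\kappa$ is 2-natural.
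\end{proof}

For most targets the splitting can be ignored. Borrowing a term from \cite{Kawase}, call $\B$ \emph{iso-fibrant} if, for each $\Gamma\colon B\pto B'$ and each pair of invertible vertical morphisms into $B$ and $B'$, there is an invertible cell with these sides and with bottom $\Gamma$. Every bicategory is iso-fibrant, as is every virtual double category with restrictions.

\begin{corollary}\label{cor:cartesian}
If $\A$ has zeros and $\B$ is iso-fibrant, then a $2$-functor $\Phi\colon\enCat{\A}\to\enCat{\B}$ is isomorphic to some $G_*$ if and only if $\ob\,\Phi\cong\ob$ and $\Phi$ preserves cartesian morphisms.
\end{corollary}
\begin{proof}
The conditions are clearly necessary. Conversely, by lifting the isomorphism $\ob\cong\ob\,\Phi$ we may assume that $\ob\,\Phi=\ob$. For $x\in\eC$, the unique vertical component $u_x$ of $\Phi\bar x$ is invertible. By iso-fibrancy and transport of structure, there is an identity-on-objects isomorphism $\Phi'\eC\to\Phi\eC$ with vertical components $u_x$. These isomorphisms make $\Phi'$ a 2-functor isomorphic to $\Phi$. Since $\bar v\bar x=\overline{vx}$, we have $(\Phi'\bar v)_x=u_{vx}^{-1}(\Phi\bar v)_xu_x=\id$. So $\Phi'$ is local, and Theorem~\ref{thm:main} applies.
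\end{proof}

\begin{remark}\label{rmk:zeros-needed}
Theorem~\ref{thm:main} fails without zeros. Let $\cV$ be the additive monoid $\mathbb Z\cup\{\infty\}$, as a discrete monoidal category. In a $\cV$-category we have $\eC(x,y)+\eC(y,x)=\eC(x,x)=0$, so $\enCat{\cV}=\enCat{\mathbb Z}$ as split fibrations. Now $\Ner\cV$ and $\Ner\mathbb Z$ are the ordinary nerves of these monoids, and the only homomorphism $\cV\to\mathbb Z$ is trivial. Hence the identity $\enCat{\cV}\to\enCat{\mathbb Z}$ is not isomorphic to any $G_*$.
\end{remark}

\begin{remark}
The theorem also fails for ordinary functors. The hom $(G_*\eC)(x,y)$ depends only on $\eC_{xy}$. The endofunctor $(-)^\op$ of $\mathbf{Cat}$ preserves sets of objects and chosen lifts, but does not have this property: take $(x,y)=(1,0)$, and compare the arrow category with the discrete category on $\{0,1\}$.
\end{remark}

\section{Change of base}\label{sec:change}

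In this section we pass from morphisms of nerves to morphisms of bases.

\subsection{The normal nerve}

Suppose that $\A$ is \emph{representable}, that is, it underlies a pseudo double category \cite[Section~5]{CS}. Then each path $\gamma=(\Gamma_1,\dots,\Gamma_n)$, with $n\ge0$, is the top of a globular multicell $\iota_\gamma\colon\gamma\to\odot\gamma$ which is \emph{opcartesian}: any multicell whose top contains $\gamma$ as a consecutive subpath factors uniquely through $\iota_\gamma$ at that position. We choose these multicells, taking $\iota_\gamma$ to be the identity when $n=1$. For a multicell $\theta$ with top $\gamma$, we write $\hat\theta$ for the cell with $\theta=\hat\theta\circ\iota_\gamma$.

Let $\free{\gamma}\in\A[n]$ have homs $\free{\gamma}(i,j)=\odot(\Gamma_{i+1},\dots,\Gamma_j)$, with the multicells $\mu$ determined by $\mu\circ(\iota,\dots,\iota)=\iota$. In particular $\mu_{0,\dots,n}=\iota_\gamma$. By the opcartesian property, $\free{\gamma}$ is free on $\gamma$. That is, to give a morphism $f\colon\free{\gamma}\to T$ is to give the vertical morphisms $f_i$ and the cells $f_{i-1,i}$, the other cells being determined by \eqref{eqn:morphism}. We write $\free{A}$ and $\free{\Gamma}$ in the cases $n=0$ and $n=1$.

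Call $T\in\A[n]$ \emph{normal} if each $\eta_i$ is the chosen nullary opcartesian multicell. The normal objects span a full simplicial subcategory $\NNer\A$ of $\Ner\A$. If $T$ is normal, then
\begin{equation}\label{eqn:normal}
i^*T=\free{|i|}\qquad\text{and}\qquad T_{ij}=\free{T(i,j)},
\end{equation}
since the canonical morphisms from the right-hand sides have identity components.

The following is a variant of the known full faithfulness of the nerves of 2-categories \cite{BFB} and of strict double categories \cite{FPP}. We include a proof because our target is virtual.

\begin{proposition}\label{prop:normal}
If $\A$ is representable and $\B$ is arbitrary, then $\VDbl(\A,\B)\to\sCAT(\NNer\A,\Ner\B)$ is an isomorphism of categories.
\end{proposition}
\begin{proof}
Let $G\colon\NNer\A\to\Ner\B$. Let $FA$ be the extent of $G\free{A}$, and let $F\Gamma=(G\free{\Gamma})(0,1)$. By freeness, the same formulas define $F$ functorially on vertical morphisms and on cells. By \eqref{eqn:normal}, $G$ acts as $F$ on all extents, homs, and components of morphisms. For a multicell $\theta$ with top $\gamma$ of length $n$, any virtual double functor inducing $G$ must satisfy
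\[
F\theta=F\hat\theta\circ\mu^{G\free{\gamma}}_{0,\dots,n}.
\]
Take this as the definition, which is consistent when $n=1$. It has the following properties.
\begin{enumerate}
\item[(a)] $F(\lambda\circ\theta)=F\lambda\circ F\theta$ when $\lambda$ is a cell. This is immediate.
\item[(b)] $F\bigl(\theta\circ(\varphi_1,\dots,\varphi_n)\bigr)=F\theta\circ(F\varphi_1,\dots,F\varphi_n)$ when the $\varphi_i$ are cells, including the case $n=0$ of a vertical morphism. Indeed, the $\varphi_i$ induce a morphism $f\colon\free{\gamma'}\to\free{\gamma}$, and we compose \eqref{eqn:morphism} for $Gf$ with $F\hat\theta$.
\item[(c)] $F\mu^T=\mu^{GT}$ at every chain, for normal $T$. After restricting along the chain, we may assume that it is $0,\dots,n$. The claim is then \eqref{eqn:morphism} for the image under $G$ of the canonical morphism $\free{T(0,1),\dots,T(n-1,n)}\to T$.
\end{enumerate}
Now consider a composite $\xi=\theta\circ(\theta_1,\dots,\theta_m)$ with $m\ge1$. Let $\gamma_k$ be the top of $\theta_k$, and let $\gamma$ be the concatenation of the $\gamma_k$. Let $\nu$ be the multicell $\mu$ of $\free{\gamma}$ at the chain formed by the endpoints of the $\gamma_k$, so that $\nu\circ(\iota_{\gamma_k})_k=\iota_\gamma$. Then $\theta\circ(\hat\theta_k)_k=\hat\xi\circ\nu$, since the two sides agree after composition with $(\iota_{\gamma_k})_k$. Using (a) and (b), and then (c) and the axioms for $G\free{\gamma}$, we get
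\[
F\theta\circ(F\theta_k)_k=F\hat\xi\circ F\nu\circ(F\iota_{\gamma_k})_k=F\hat\xi\circ F\iota_\gamma=F\xi .
\]
So $F$ is a virtual double functor, and it induces $G$ by (c).

By \eqref{eqn:normal}, a 2-cell $m\colon G\to G'$ is determined by the vertical morphisms $(m_{\free{A}})_0$ and the cells $(m_{\free{\Gamma}})_{0,1}$. These are natural with respect to vertical morphisms and cells because $m$ is natural, and with respect to each $\iota_\gamma$ by \eqref{eqn:morphism} for $m_{\free{\gamma}}$. They therefore form the unique vertical transformation inducing $m$.
\end{proof}

Let $\MMod(\A)$ be the virtual double category of horizontal monads and bimodules in $\A$. It is representable, for instance, when $\A$ is a bicategory whose hom-categories have coequalizers preserved by composition.

\begin{corollary}
If $\A$ is a virtual double category with zeros for which $\MMod(\A)$ is representable, then for every $\B$ we have
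\[
\Spl(\Setlc)(\enCat{\A},\enCat{\B})\simeq\VDbl(\MMod(\A),\B).
\]
\end{corollary}
\begin{proof}
By \cite[Section~7.1]{FL}, which refines \cite[Proposition~5.14]{CS}, $\MMod$ is right 2-adjoint to the forgetful 2-functor $\UVDbl\to\VDbl$. Here $\UVDbl$ consists of virtual double categories with chosen horizontal units, and functors preserving them strictly. Since $\HH[n]$ is unital, we have $\A[n]\cong\UVDbl(\HH[n],\MMod(\A))$, naturally in $[n]$. In other words $\Ner\A\cong\NNer\MMod(\A)$. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:normal}.
\end{proof}

\subsection{Characterization of change of base}

\begin{theorem}\label{thm:change}
Let $\A$ be a representable virtual double category with zeros, and let $\B$ be any virtual double category. Then
\[
\Enr\colon\VDbl(\A,\B)\to\twoCAT(\enCat{\A},\enCat{\B})
\]
is fully faithful. A local $2$-functor $\Phi$ lies in its essential image if and only if $(\Phi f)_x$ is invertible whenever $f_x$ is.
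\end{theorem}
\begin{proof}
By Proposition~\ref{prop:normal}, restriction to $\NNer\A$ gives a functor $R\colon\sCAT(\Ner\A,\Ner\B)\to\VDbl(\A,\B)$ with $R\Ner=1$. Let $G\colon\Ner\A\to\Ner\B$, and put $F=RG$. We construct a 2-cell $\varepsilon\colon\Ner F\to G$.

For $T\in\A[n]$, apply Proposition~\ref{prop:scalars} at each $i$ to the canonical morphism $\free{|i|}\to i^*T$. This gives a normal $T^\circ$ and a morphism $c_T\colon T^\circ\to T$ whose components at $i<j$ are identities. For $n\le1$ it is the canonical morphism from the free object. Put
\[
(\varepsilon_T)_i=(Gc_{i^*T})_0,\qquad(\varepsilon_T)_{i,j}=(Gc_{T_{ij}})_{0,1}\colon F\bigl(T(i,j)\bigr)\to(GT)(i,j).
\]
These components are compatible with simplicial operators, and are natural in $T$ and $G$. So it suffices to check \eqref{eqn:morphism} at the chain $0,\dots,n$.

If $n\ge1$, this follows from \eqref{eqn:morphism} for $Gc_T$. Indeed, $(i,j)^*c_T=c_{T_{ij}}$ for $i<j$, so $\varepsilon_T$ and $Gc_T$ have the same components at such pairs, and $\mu^{GT^\circ}_{0,\dots,n}=F\mu^T_{0,\dots,n}$. If $n=0$, then freeness shows that $(0,0)^*c_T$ is the composite of $c_{T_{00}}$ with the morphism of free objects induced by the cell $\hat\eta_0$. Hence $(Gc_T)_{0,0}=(\varepsilon_T)_{0,0}\circ F\hat\eta_0$, and
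\[
(\varepsilon_T)_{0,0}\circ F\eta^T_0=(Gc_T)_{0,0}\circ\eta_0^{GT^\circ}=\eta_0^{GT}\circ(\varepsilon_T)_0,
\]
as required.

The morphism $\varepsilon_T$ is an identity when $T$ is normal, and also when $G$ is the nerve of a virtual double functor. So $\varepsilon$ is the counit of an adjunction $\Ner\dashv R$ with identity unit. Thus $\Ner\colon\VDbl(\A,\B)\to\sCAT(\Ner\A,\Ner\B)$ is fully faithful, and by Theorem~\ref{thm:main} so is $\Enr$.

The stated condition on $\Phi$ holds for each $F_*$, and is invariant under isomorphism. Conversely, suppose that it holds. By Theorem~\ref{thm:main} we may assume that $\Phi=G_*$. For $T\in\A[1]$, the $\A$-functor $Zc_T$ has identity vertical components, and its component at $(0,1)$ is an identity. So $(Gc_T)_0$ and $(Gc_T)_1$ are invertible, and then so is $(Gc_T)_{0,1}$, by Proposition~\ref{prop:key}(2). Hence $\varepsilon$ is invertible and $\Phi\cong F_*$.
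\end{proof}

\begin{corollary}\label{cor:bicat}
Let $\cV$ and $\cW$ be monoidal categories or bicategories, and suppose that $\cV$ has zeros. A $2$-functor $\Phi\colon\enCat{\cV}\to\enCat{\cW}$ is isomorphic to $F_*$ for some lax functor $F\colon\cV\to\cW$ if and only if $\ob\,\Phi\cong\ob$ and $\Phi$ preserves fully faithful functors. Moreover,
\[
\VDbl(\cV,\cW)\simeq\Spl(\Setlc)(\enCat{\cV},\enCat{\cW}).
\]
\end{corollary}
\begin{proof}
Combine Corollary~\ref{cor:cartesian} with Theorem~\ref{thm:change}. The condition in the latter is vacuous, since all vertical morphisms of $\cW$ are identities.
\end{proof}

We can also allow the set of objects to change. Let $\enMat{\cW}$ be the virtual double category of small families of objects and matrices of 1-cells of $\cW$ \cite[Section~6]{FL}. Unwinding the definitions gives the following description of $\enCat{(\enMat{\cW})}$.
\begin{itemize}
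\item An object is a set $X$, a family of sets $(I_x)_{x\in X}$, and a $\cW$-category with set of objects $\coprod_xI_x$.
\item A 1-cell is a function $v\colon X\to X'$ together with a $\cW$-functor carrying each $I_x$ into $I'_{vx}$. Its vertical components are given by the functions $I_x\to I'_{vx}$.
\item A 2-cell is a $\cW$-natural transformation.
\end{itemize}
Forgetting $X$ gives a 2-functor $\Sigma\colon\enCat{(\enMat{\cW})}\to\enCat{\cW}$. A virtual double functor $F\colon\cV\to\enMat{\cW}$ amounts to a category enriched from $\cV$ to $\cW$ in the sense of \cite{KLSS}, with a small set of objects over each object of $\cV$. It acts on $\cV$-categories by $\Sigma F_*$.

\begin{corollary}
For $\cV$ and $\cW$ as in Corollary~\ref{cor:bicat}, a $2$-functor $\Phi\colon\enCat{\cV}\to\enCat{\cW}$ is isomorphic to $\Sigma F_*$ for some $F\colon\cV\to\enMat{\cW}$ if and only if it preserves fully faithful functors and preserves small families $(\eC_k\to\eC)_k$ which are jointly bijective on objects.
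\end{corollary}
\begin{proof}
The objects of $\Sigma F_*\eC$ are the pairs $(x,i)$, with $i$ in the indexing set of $F|x|$, and $\Sigma F_*f$ sends $(x,i)$ to $(fx,i)$. Since $F$ preserves invertible cells, the conditions are necessary.

Conversely, put $I_x=\ob\,\Phi(x^*\eC)$. The family $(\bar x)_{x\in\eC}$ is jointly bijective on objects, so the $\Phi\bar x$ give a bijection $\coprod_xI_x\to\ob\,\Phi\eC$. Transporting $\Phi\eC$ along it gives an object $\Phi^\sharp\eC$ of $\enCat{(\enMat{\cW})}$. For $f\colon\eC\to\eD$ we have $f\bar x=\overline{fx}\,g$ for a unique $g\colon x^*\eC\to(fx)^*\eD$. So $\Phi f$ carries $I_x$ to $I_{fx}$ by the function $\ob\,\Phi g$. Thus $\Phi^\sharp$ is a 2-functor over $\Setlc$ with $\Sigma\Phi^\sharp\cong\Phi$.

If $f$ is a chosen lift, then $g$ is an identity and $\Phi f$ is fully faithful, so $\Phi^\sharp$ is local. For any $f$, the function $\ob\,\Phi g$ is bijective, because $g$ is bijective on objects. Theorem~\ref{thm:change} now applies to $\Phi^\sharp$.
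\end{proof}

\begin{remark}\label{rmk:rep-needed}
Representability cannot be omitted from Theorem~\ref{thm:change}, which is why Theorem~\ref{thm:main} is stated in terms of nerves. Take the multicategory with objects $a,b$ and a single non-identity multimorphism $t\colon(a,a,a)\to b$, and freely adjoin a unit and a zero to obtain $\A$. Let $\B$ be obtained in the same way without $t$. All multicells of $\A$ of arity at most two lie in $\B$, so $\enCat{\A}=\enCat{\B}$. If the identity $\enCat{\A}\to\enCat{\B}$ were isomorphic to $F_*$, then the two-object categories would force $Fa=a$ and $Fb=b$, leaving no possible value for $Ft$.
\end{remark}

\section{Recovering the base from the 2-category}\label{sec:recover}

So far the fibration $\ob\colon\enCat{\A}\to\Setlc$ has been treated as extra structure. In this section we show that it is intrinsic, with no hypothesis on $\A$. By a \emph{$2$-equivalence} we mean an equivalence in $\twoCAT$; we make no claim about biequivalences.

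\begin{theorem}\label{thm:intrinsic}
Let $\A$ and $\B$ be any virtual double categories. Every $2$-equivalence $\Phi\colon\enCat{\A}\to\enCat{\B}$ satisfies $\ob\,\Phi\cong\ob$ and preserves cartesian morphisms.
\end{theorem}
\begin{proof}
For $\eC\in\A[X]$ and a small set $E$, let $E\cdot\eC$ be the $\A$-category $\pi^*\eC$ with set of objects $X\times E$. By Proposition~\ref{prop:cylinder}, $\A$-functors $E\cdot\eC\to\eD$ correspond to functors from the chaotic category on $E$ to $\enCat{\A}(\eC,\eD)$, naturally in $E$, $\eC$, and $\eD$. This universal property refers only to the 2-category $\enCat{\A}$. Hence $\Phi(E\cdot\eC)\cong E\cdot\Phi\eC$, naturally in $E$ and $\eC$.

Let $\mathrm{Sec}(E,\eC)$ be the set of sections of the $\A$-functor $E\cdot\eC\to1\cdot\eC\cong\eC$. This $\A$-functor is the cartesian morphism $\bar\pi$, so its sections correspond to those of $\pi$. Thus $\mathrm{Sec}(E,\eC)\cong E^X$, naturally in $E$. Given $f\colon\eC'\to\eC$ and $s\in\mathrm{Sec}(E,\eC)$, there is a unique $s'\in\mathrm{Sec}(E,\eC')$ with $(E\cdot f)s'=sf$. Indeed, since $\bar\pi$ is cartesian, this equation holds as soon as it holds on objects, where it says that $s'$ corresponds to the restriction of $s$ along $\ob f$. So the functor $(E,\eC)\mapsto E^{\ob\,\eC}$ is determined by the 2-category $\enCat{\A}$, and we obtain bijections
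\[
E^{\ob\,\eC}\cong\mathrm{Sec}(E,\eC)\cong\mathrm{Sec}(E,\Phi\eC)\cong E^{\ob\,\Phi\eC},
\]
natural in $E$ and $\eC$. The Yoneda lemma gives a natural isomorphism $\ob\,\Phi\cong\ob$, which is 2-natural because $\Setlc$ is locally chaotic. Finally, an equivalence commuting with $\ob$ up to isomorphism preserves the universal property of cartesian morphisms.
\end{proof}

\begin{theorem}\label{thm:recover}
Let $\A$ and $\B$ be iso-fibrant virtual double categories with zeros.
\begin{enumerate}
\item Every $2$-equivalence $\enCat{\A}\to\enCat{\B}$ is isomorphic to $G_*$ for an equivalence $G\colon\Ner\A\to\Ner\B$ in $\sCAT$, unique up to isomorphism.
\item If $\A$ and $\B$ are bicategories, then every such $2$-equivalence is isomorphic to $F_*$ for an equivalence $F\colon\A\to\B$ in $\VDbl$, unique up to isomorphism.
\end{enumerate}
In particular, monoidal categories $\cV$ and $\cW$ with zeros are monoidally equivalent if and only if $\enCat{\cV}$ and $\enCat{\cW}$ are $2$-equivalent.
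\end{theorem}
\begin{proof}
By Theorem~\ref{thm:intrinsic} and Corollary~\ref{cor:cartesian}, a 2-equivalence and its inverse are isomorphic to $G_*$ and $G'_*$ for some $G$ and $G'$. Then $(G'G)_*\cong1$ and $(GG')_*\cong1$. The full faithfulness in Theorem~\ref{thm:main} gives $G'G\cong1$ and $GG'\cong1$, as well as the uniqueness of $G$. This proves (1). Statement (2) follows in the same way from Corollary~\ref{cor:bicat} and the full faithfulness in Theorem~\ref{thm:change}.
\end{proof}

\begin{example}
The monoidal category $([0,\infty],\ge,+)$ has $\infty$ as a zero, and its monoidal autoequivalences are the maps $t\mapsto ct$ with $0<c<\infty$. So every 2-equivalence from the 2-category of Lawvere metric spaces to itself is isomorphic to a unique rescaling of distances.
\end{example}

\end{document}
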